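\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{result}{Result}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\Delta t}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\operatorname{law}}

\begin{document}

\title[Stiff diffusions at polylogarithmic cost]{Stiff stochastic differential equations with one-sided Lipschitz drift: simulation at polylogarithmic cost}
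\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the law at a fixed time of any $d$-dimensional stochastic differential equation with one-sided Lipschitz drift and Lipschitz, possibly degenerate, volatility. Wasserstein accuracy $\varepsilon$ costs $C_d(\varepsilon^{-1}\log\kappa)^{O(d)}$ operations, where the stiffness $\kappa$ is a local Lipschitz constant of the drift. No further smoothness, gradient structure or separation of time scales is assumed. A bound of the same form holds for the equilibrium distribution of a geometrically ergodic diffusion. We also show that $O(\log^{2d}\kappa)$ drift values, tabulated in advance, suffice for strong approximation at fixed accuracy, whatever the volatility. Exponential dependence on the dimension is unavoidable. In dimension $O(\log\kappa)$, every randomised algorithm needs nearly $\kappa$ drift evaluations to sample from the equilibrium of some strongly contracting diffusion, in contrast with log-concave sampling. The upper bounds rest on an interpolation theorem for nonexpansive maps in which the error is paid for by the energy that the process dissipates.
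\end{abstract}

\maketitle

\noindent\textbf{MSC2020 subject classifications:} 60H35, 65C30, 65L04, 65Y20.

\section{Introduction}

We study the cost of simulating a stiff diffusion process, over a finite horizon and at equilibrium. The standard structural hypothesis is a one-sided Lipschitz condition on the drift \cite{HMS}. It makes the equation well conditioned however large the drift and its derivatives are. Numerical schemes have not shared this indifference to stiffness. Taming \cite{HJK}, adaptive time stepping \cite{FG} and the skew-symmetric schemes of Iguchi, Livingstone, N\"usken, Vasdekis and Zhang \cite{ILNVZ} prevent the explosions of the Euler--Maruyama method, but the number of steps for which their error bounds guarantee a given accuracy grows at least as a power of the local Lipschitz constant $\kappa$. Implicit schemes with large steps are stable, but in general they produce the wrong slow dynamics \cite{LAE}.

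This raises the question of whether a polynomial price for stiffness is inherent. We show that it is not in any fixed dimension, and that it is once the dimension reaches a constant multiple of $\log\kappa$. The positive result allows fast contraction, fast rotation and steep walls to interact on any number of unknown scales. We know of no earlier method for this class of stochastic equations whose cost grows more slowly than a power of $\kappa$.

Section \ref{sec:scheme} describes the algorithm, which repeatedly composes a small explicit step with itself and compresses the result. In Section \ref{sec:conv} we state the interpolation theorem that makes compression possible (Theorem \ref{thm:interp}) and deduce a bound on the running time (Theorem \ref{thm:weak}) and a strong approximation result (Theorem \ref{thm:strong}). Section \ref{sec:long} treats the equilibrium distribution and contains the lower bound (Theorem \ref{thm:lower}). Section \ref{sec:conc} discusses limitations. The proofs are in the appendices.

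\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $x\cdot y$ for the scalar product, $\B_r$ for the closed ball of radius $r$ about the origin of $\R^d$, and $t^+=\max\{t,0\}$. For a random vector $Y$, let $\|Y\|_2^2=\E\|Y\|^2$ and $\Var Y=\|Y-\E Y\|_2^2$. The Wasserstein distance of order $q$ is $\W_q$. Constants $C$ are absolute and constants $C_d$ depend only on $d$, unless stated otherwise. Both may change from line to line.

Cost is counted in the real number model. One operation is an arithmetic operation, a comparison, a square root, an exponential, an eigenvalue or singular value decomposition of a matrix of size at most $d$, or an evaluation of a coefficient of the equation.

\section{A scaling and squaring scheme}\label{sec:scheme}

\subsection{Intuition in one dimension}
Consider $\dd Y_t=-A(Y_t)\,\dd t+\dd W_t$, with $A$ increasing and $A(0)=0$. Let $\widehat A$ interpolate $A$ linearly between the points $\pm(1+\eta)^j$, $j\in\mathbb Z$. If $x=(1-\alpha)x_1+\alpha x_2$ for neighbouring points $0<x_1<x_2$, then for every $y$
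\[
(x-y)\big(\widehat A(x)-A(y)\big)\ge-\alpha(1-\alpha)(x_2-x_1)\big(A(x_2)-A(x_1)\big)\ge-\eta\,x\widehat A(x),
\]
and the same final bound holds for $x<0$. Let $X$ solve the equation with $\widehat A$ in place of $A$. Two applications of It\^o's formula give
\[
\E|X_T-Y_T|^2\le 2\eta\,\E\int_0^TX_t\widehat A(X_t)\,\dd t\le\eta\,(x_0^2+T).
\]
The error is thus a fraction $\eta$ of the dissipated energy, which does not depend on the stiffness, even though $\widehat A-A$ may be enormous. On a bounded interval only $O(\eta^{-1}\log(\kappa/\eta))$ grid points matter.

In higher dimensions a large drift need not dissipate anything, since it may be a rotation. Moreover, fluctuations far below the target accuracy cannot be neglected.

\begin{example}\label{ex:valley}
Consider Langevin dynamics for the convex potential $\kappa x_2^2/(2x_1)$, confined to $1\le x_1\le2$. Without noise, every point with $x_2=0$ is at rest. With noise, $x_2$ has size $\kappa^{-1/2}$ and varies on the time scale $\kappa^{-1}$, yet the equilibrium density of $x_1$ is proportional to $\sqrt{x_1}$ for every $\kappa$. A simulation must therefore resolve the noise across a thin valley whose position is not known in advance.
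\end{example}

\subsection{Relationships to multiscale methods and monotone operators}
Stabilised explicit methods reduce the cost to order $\sqrt\kappa$ when the stiff spectrum lies near the negative real axis \cite{AAV}. Heterogeneous multiscale methods \cite{ELV} and flow averaging \cite{TOM} can avoid resolving the fastest scale, but they rely on scale separation and on ergodicity of the fast motion.

Several of our ingredients come from earlier work. Repeated squaring with interpolation is the phase flow method of Ying and Cand\`es \cite{YC}, whose analysis concerns smooth deterministic flows. Adaptive tabulation of stiff dynamics goes back at least to Pope \cite{Pope}. Our measure of interpolation error is in the spirit of Fitzpatrick's representation of monotone operators \cite{Fitz} and of the a posteriori estimates in \cite{NSV}. Pruning a probability space by Carath\'eodory's theorem is the recombination of Litterer and Lyons \cite{LL}. What is new is the construction of the grids, and the proof that they control the error along every noisy trajectory.

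\subsection{The scheme in general dimension}\label{sec:general}
We first explain how to interpolate the mean of one step. Fix $\tau>0$, $0<\eta\le1/(2\sqrt d)$ and a map $m:\B_3\to\B_1$ such that
\begin{equation}\label{eq:H}
\|m(x)-m(x')\|^2\le\|x-x'\|^2+\tau,\qquad\|m(x)\|^2\le\|x\|^2+\tau .
\end{equation}
A convex combination $x=\sum_i\alpha_ix_i$ has \emph{interpolated value} and \emph{gap}
\[
\widehat m=\sum_i\alpha_im(x_i),\qquad g=\sum_i\alpha_i\|x_i-x\|^2-\sum_i\alpha_i\|m(x_i)-\widehat m\|^2 .
\]
The gap measures the loss of nonexpansiveness caused by interpolation, since for all $y,z\in\R^d$
\begin{equation}\label{eq:gapid}
\|\widehat m-y\|^2-\|x-z\|^2=g+\sum_i\alpha_i\big(\|m(x_i)-y\|^2-\|x_i-z\|^2\big).
\end{equation}

The grids are indexed by the leaves of a forest. Let $r_*$ be the largest of $1,\frac12,\frac14,\dots$ with $r_*^2\le\tau$, and call $1,\frac12,\dots,r_*$ the \emph{radii}. There are at most $\ell(\tau):=2+(\log_2(1/\tau))^+$ of them.

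\begin{definition}
A \emph{node} consists of a subspace $E\ne\{0\}$ and a radius $r$. It carries a \emph{label} $(V,U,H)$, where $V\neq\{0\}$ is a subspace of $E$, $U$ is an orthogonal map of $V$, and $H>0$. There is one root, of depth $0$, for each radius, and it has $E=\R^d$.

For a node of depth $k$, we index the node and its ancestors by their depths $j\le k$, and write $\Pi_j$ and $P_j$ for the orthogonal projections onto $E_j$ and $V_j$. If $V_k=E_k$ the node is a leaf. Otherwise it has one child for each radius $r\le2\min_{j\le k}r_j$, with subspace $E_k\cap V_k^\perp$. The \emph{box} of the node is $\{x:\|\Pi_jx\|\le3r_j\text{ for all }j\le k\}$. On the box we set
\[
D_j(x)=r_j\|P_jm(x)-U_jP_jx\|,\qquad\rho_k(x)=\|x\|^2-\|m(x)\|^2+2\tau+\sum_{j<k}D_j(x)\ \ge\ \tau .
\]
For a leaf, $\R^d=V_0\oplus\dots\oplus V_k$. Its \emph{grid} is a rectangular lattice through $0$, adapted to this decomposition, with spacing $\eta r_j/\sqrt d$ in $V_j$.
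\end{definition}

Informally, $V_k$ consists of the directions in which the process has size about $r_k$, and $U_k$ is the rotation that it performs there. The labels are learned from the following convex relaxation of a nearly stationary distribution.

\begin{definition}\label{def:witness}
Let $x_i$ be finitely many points in the box of a node $(E,r)$ of depth $k$. Put $u_i=\Pi_kx_i/r$ and $v_i=\Pi_km(x_i)/r$. A \emph{witness} consists of probability weights $w_i$, vectors $y_i,z_i\in E$ with $\|y_i\|,\|z_i\|\le4w_i$, and linear maps $G,J$ of $E$ of norm at most $8$, with $G$ symmetric and $\operatorname{Tr}G\ge1/16$. Its \emph{defect} is
\begin{align*}
h={}&r^{-2}\sum_iw_i\rho_k(x_i)+\Big\|\sum_iw_i(u_i-v_i)\Big\|+\Big\|\sum_iu_iy_i^\top-G\Big\|+\Big\|\sum_iv_iy_i^\top-J\Big\|\\
&+\Big\|\sum_iu_iz_i^\top-J^\top\Big\|+\Big\|\sum_iv_iz_i^\top-G\Big\| .
\end{align*}
A witness induces a label as follows. Let $\gamma_1\ge\dots\ge\gamma_p$ be the eigenvalues of $G$, and put $\gamma_{p+1}=0$. Since $\gamma_1\ge1/(16d)$, some $q$ satisfies $\gamma_q-\gamma_{q+1}^+\ge1/(16d^2)$. Let $V$ be the span of the first $q$ eigenvectors, and let $G_V,J_V$ be the diagonal blocks of $G,J$ on $V$. Let $U$ be an orthogonal polar factor of $J_VG_V^{-1}$, and put $H=r^2h$.
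\end{definition}

\begin{algorithm}[ht]
\caption{Tabulation. Run $\textsc{Build}$ on every root.}\label{alg:build}
\raggedright
$\textsc{Build}(E,r)$: give the node the label $(E,I,r^2)$, then repeat the following pass.
\begin{enumerate}
\item If the node is a leaf, evaluate $m$ at the grid points in its box. Otherwise create its children and run $\textsc{Build}$ on each.
\item If $r=r_*$, return. Otherwise find a witness on the evaluated points in the box whose defect $h$ is at most twice the minimum.
\item If $r^2h>H/2$, return. Otherwise adopt the label of this witness and delete all descendants of the node.
\end{enumerate}
\end{algorithm}

Now let $X^0,X^1,\dots$ be any sequence in $\B_1$. To each time $n$ we attach an \emph{address}, which is a path from a root to a leaf of the finished forest. At time $0$ we descend the forest, selecting at each depth $j$ the smallest radius with $\|\Pi_jX^0\|\le r_j$. At a later time $n$, a node of the previous address \emph{fails} if
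\[
\|\Pi_jX^n\|>2r_j,\qquad\text{or}\qquad r_j>r_*\ \text{ and }\ \|\Pi_jX^n\|\le r_j/4 .
\]
We drop the first failing node and all nodes below it, and select replacements by the same rule as at time $0$. The required children exist, because a selected radius $r_k>r_*$ satisfies $r_k<2\|\Pi_kX^n\|\le4r_j$ for all $j<k$.

Write $X^n=\sum_i\alpha_i^nx_i$ by multilinear interpolation in the grid of the current leaf, and let $\widehat m^n$ and $g^n$ be the interpolated value and the gap. The vertices used satisfy
\begin{equation}\label{eq:cell}
\|P_j(x_i-X^n)\|\le\eta r_j,\qquad\|\Pi_j(x_i-X^n)\|\le2\sqrt d\,\eta r_j\le r_j .
\end{equation}
They therefore lie in the box of the leaf, where $m$ has been evaluated.

It remains to describe the squaring. We represent a time step as a random map.

\begin{definition}
Let $L>1$. A map $\Phi$ from a subset of $\R^d$ to the $\B_{1/3}$-valued random vectors on a finite probability space is \emph{$L$-regular} if
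\[
\|\Phi(x)-\Phi(x')\|_2^2\le L\|x-x'\|^2,\qquad1+\|\Phi(x)\|_2^2\le L(1+\|x\|^2),\qquad\Var\Phi(x)\le L-1 .
\]
We write $\Phi^{\circ N}$ for the composition of $N$ independent copies of $\Phi$.
\end{definition}

\begin{algorithm}[ht]
\caption{Scaling and squaring}\label{alg:square}
\raggedright
{\bf Input}: An $e^t$-regular map $\Phi_0$ on $\R^d$, an integer $K\ge1$, a mesh parameter $\eta$, a point $x\in\B_{1/3}$.

{\bf Goal}: Approximate the law of $\Phi_0^{\circ2^K}(x)$.

{\bf Output}: The law of $\Phi_K(x)$.

Put $L_k=\exp((2^{k+1}-1)t)$. For $k=0,\dots,K-1$:
\begin{enumerate}
\item Let $\Psi=\Phi_k^{\circ2}$. Run Algorithm \ref{alg:build} on $m=\E\Psi$ with $\tau=36(L_{k+1}-1)$.
\item Define $\Phi_{k+1}$ at the evaluated points by pruning the probability space of $\Psi$ (Lemma \ref{lem:prune}).
\item Whenever $\Phi_{k+1}$ is needed at a new point, extend it to that point (Lemma \ref{lem:extend}).
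\end{enumerate}
\end{algorithm}

\subsection{Assumptions and main results}
We consider
\begin{equation}\label{eq:sde}
\dd Y_t=\mu(Y_t)\,\dd t+\sigma(Y_t)\,\dd W_t,\qquad Y_0=x_0,
\end{equation}
where $\mu:\R^d\to\R^d$, $\sigma:\R^d\to\R^{d\times d}$, and $W$ is a standard Brownian motion.

\begin{assumption}\label{ass}
The drift is locally Lipschitz, and there are known constants $\lambda,a\ge1$ such that $\|x_0\|+\|\mu(0)\|+\|\sigma(0)\|\le a$ and, for all $x,y\in\R^d$,
\[
(\mu(x)-\mu(y))\cdot(x-y)\le\lambda\|x-y\|^2,\qquad\|\sigma(x)-\sigma(y)\|^2\le\lambda\|x-y\|^2 .
\]
\end{assumption}

The volatility need not be invertible. Given a horizon $T\ge1$ and an accuracy $\varepsilon\in(0,1)$, put
\begin{equation}\label{eq:R}
R=a^2e^{C_0\lambda T}/\varepsilon,
\end{equation}
where $C_0$ is an absolute constant fixed in Appendix \ref{app:sde}. The \emph{stiffness} $\kappa\ge3$ is a known upper bound for the Lipschitz constant of $\mu$ on $\B_R$. Shorter horizons reduce to $T=1$ by a change of time. Our findings are as follows.

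\begin{result}
In fixed dimension, the law of $Y_T$ can be computed in time polynomial in $\log\kappa$ and $1/\varepsilon$ (Theorem \ref{thm:weak}). So can the equilibrium distribution, if it is approached at a geometric rate (Corollary \ref{cor:eq}).
\end{result}

\begin{result}
A table of $O(\log^{2d}\kappa)$ drift values determines the solution in mean square to any fixed accuracy, for all admissible volatilities and initial conditions at once (Theorem \ref{thm:strong}).
\end{result}

\begin{result}
For every $\delta>0$, in dimension $O_\delta(\log\kappa)$, any algorithm needs $\kappa^{1-\delta}$ drift evaluations, even for additive noise and a smooth, strongly contracting drift (Theorem \ref{thm:lower}).
\end{result}

\section{Convergence to the diffusion}\label{sec:conv}

We begin with the interpolation theorem. A single step can have a gap far larger than $\eta\tau$. The theorem says that no process following the interpolated map can take such steps often.

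\begin{theorem}[Interpolation]\label{thm:interp}
There is $\eta_d>0$ such that the following holds whenever $\eta\le\eta_d$ and $m$ satisfies \eqref{eq:H}. Algorithm \ref{alg:build} evaluates $m$ at no more than $n_*=C_d\,\ell(\tau)^{2d}\eta^{-d}$ points and uses at most $n_*^C$ further operations. If $(X^n)$ is any $\B_1$-valued process, adapted to a filtration $(\F_n)$, such that
\begin{equation}\label{eq:noise}
\big\|\E[X^{n+1}-\widehat m^n\mid\F_n]\big\|\le\tau,\qquad\E\big[\|X^{n+1}-\widehat m^n\|^2\mid\F_n\big]\le\tau,
\end{equation}
then for every $N\ge1$
\[
\E\sum_{n<N}(g^n)^+\le C_d\,\eta\,(1+N\tau).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:interp}.
\end{proof}

It follows that two regular maps which agree on the table remain close over the entire time horizon. The errors of the $K$ squarings therefore add up, where a naive estimate would double them at each stage.

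\begin{proposition}\label{prop:square}
Let $\Phi_0$ be $e^t$-regular on $\R^d$, on a probability space with $M_0$ points. Put $\Lambda=\exp(2^{K+1}t)$ and let $\varepsilon\in(0,1)$. For a suitable $\eta$, the output of Algorithm \ref{alg:square} is within $\W_2$-distance $\varepsilon$ of $\law(\Phi_0^{\circ2^K}(x))$. The number of operations and evaluations of $\Phi_0$ is at most $C_dM_0^C(K\Lambda\,\ell(t)/\varepsilon)^{Cd}$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:square}.
\end{proof}

Taking for $\Phi_0$ an Euler step whose length is polynomially small in $\kappa$ gives our main theorem.

\begin{theorem}[Polylogarithmic running time]\label{thm:weak}
Under Assumption \ref{ass}, a deterministic algorithm computes a finitely supported probability measure $\nu$ with $\W_2(\nu,\law(Y_T))\le\varepsilon$ in at most
\[
C_d\,(R\log\kappa)^{Cd}
\]
operations, where $R$ is given by \eqref{eq:R}.
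\end{theorem}

If we keep the small steps and count only evaluations of the drift, we can also follow the solution for a given Brownian motion.

\begin{theorem}[Strong approximation]\label{thm:strong}
Under Assumption \ref{ass}, one can choose a step-size $\dt$ and compute a table of at most $C_dR^{Cd}(\log\kappa)^{2d}$ values of $\mu$ with the following property. An explicit scheme $(\widehat Y^n)$, which is driven by the increments of $W$ and uses $\mu$ only through the table, satisfies
\[
\max_{n\le T/\dt}\E\|\widehat Y^n-Y_{n\dt}\|^2\le\varepsilon^2 .
\]
The same table serves for every $\sigma$ and $x_0$ satisfying Assumption \ref{ass} with the given $\lambda$ and $a$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:weak} and \ref{thm:strong}]
See Appendix \ref{app:sde}, where the scheme is given in \eqref{eq:strongscheme}.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

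\subsection{Computing the equilibrium distribution}
For drifts of polynomial growth, such as those considered in \cite{ILNVZ}, Theorem \ref{thm:weak} has the following consequence.

\begin{corollary}\label{cor:eq}
Let Assumption \ref{ass} hold, and let $\mu$ be $\kappa_0r^p$-Lipschitz on $\B_r$ for all $r\ge1$, where $\kappa_0\ge3$ and $p\ge0$. Suppose that $\W_1(\law(Y_t),\pi)\le Be^{-t/B}$ for all $t\geq 0$, for a known $B\ge2$. Then $\pi$ can be computed to $\W_1$-accuracy $\varepsilon$ in $C'(\varepsilon^{-1}\log\kappa_0)^{C\lambda Bd}$ operations, where $C'$ depends only on $d,\lambda,a,B$ and $p$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:weak} with accuracy $\varepsilon/2$ and $T=B\log(2B/\varepsilon)$. Then $R=2a^2\varepsilon^{-1}(2B/\varepsilon)^{C_0\lambda B}$ and $\kappa=\kappa_0R^p$.
\end{proof}

\begin{remark}
The constant $B$ is independent of the stiffness in the usual examples. One is the case $(\mu(x)-\mu(y))\cdot(x-y)+\frac12\|\sigma(x)-\sigma(y)\|^2\le-\gamma\|x-y\|^2$ with $\gamma>0$, by synchronous coupling. When $\sigma$ is a nonzero multiple of the identity, it is enough that this inequality holds for large $\|x-y\|$, by reflection coupling \cite{Eberle}. This includes multimodal distributions.
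\end{remark}

\subsection{A barrier in high dimension}
If $\mu$ is the gradient of a strongly concave function and $\sigma=\sqrt2I_d$, then $\pi$ is log-concave. It can be sampled with a number of evaluations of the potential that is polynomial in $d$ and $\log\kappa$ \cite{LV}; see \cite{Chewi} for lower bounds in that setting. Without gradient structure no such algorithm exists.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $\delta\in(0,1)$ there is $c>0$ such that the following holds when $d\ge1/c$ and $d^{1/c}\le\kappa\le e^{cd}$. Consider \eqref{eq:sde} with $x_0=0$, $\sigma=\sqrt2I_d$, and smooth, globally $\kappa$-Lipschitz drifts satisfying
\[
\mu(0)=0,\qquad(\mu(x)-\mu(y))\cdot(x-y)\le-\|x-y\|^2 .
\]
Suppose that a randomised adaptive algorithm accesses the drift through point evaluations and, for every such drift, returns a point whose law is within $\W_1$-distance $1/10$ of the equilibrium distribution. Then for some such drift it makes at least $\kappa^{1-\delta}$ evaluations on average. The same holds for sampling $Y_T$, with $T=\log d$, to accuracy $1/20$.
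\end{theorem}

\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

Here $R$ is polynomial in $d$. The choice $\kappa=e^{cd}$ therefore shows that the bound in Theorem \ref{thm:weak} cannot be replaced by $e^{o(d)}(R\log\kappa)^C$.

\section{Conclusion}\label{sec:conc}
In fixed dimension, the one-sided Lipschitz condition alone reduces the price of stiffness to a power of $\log\kappa$. In dimension of order $\log\kappa$ the price is at least $\kappa^{1-\delta}$, so a polynomial dependence on $\kappa$ cannot be removed from tamed, skew-symmetric or any other schemes in that regime.

These are complexity results, and the algorithm as analysed is not a practical one. We have not tracked $C_d$ or optimised the exponents, and we have not studied rounding errors. The scheme of Theorem \ref{thm:strong} saves drift evaluations but still takes a number of steps polynomial in $\kappa$. The optimal power of $\log\kappa$ and the complexity in intermediate dimensions are left open.

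\appendix

\section{Proof of Theorem \ref{thm:interp}}\label{app:interp}

In this appendix, multiplicative constants $C$ and those implied by $O(\cdot)$ may depend on $d$. They never depend on $\eta$, $\tau$, $m$ or $N$. Every node has depth at most $d-1$. Put
\[
Q_k(x)=\|\Pi_kx\|^2-\|\Pi_km(x)\|^2,\qquad Q_k(x,x')=\|\Pi_k(x-x')\|^2-\|\Pi_k(m(x)-m(x'))\|^2 .
\]
The first lemma says that $m$ remains nonexpansive after projection onto $E_k$, up to an error of order $\rho_k$.

\begin{lemma}\label{lem:proj}
For $x,x'$ in the box of a node of depth $k$,
\[
|Q_k(x)|\le C\rho_k(x),\qquad|Q_k(x,x')-Q_0(x,x')|\le C\big(\rho_k(x)+\rho_k(x')\big).
\]
\end{lemma}

\begin{proof}
The claims hold with index $0$ by \eqref{eq:H}. Assume them with index $j<k$, and put $e(x)=P_jm(x)-U_jP_jx$. Then
\[
\|e(x)\|\le\|\Pi_jm(x)\|+\|\Pi_jx\|\le6r_j+C\rho_j(x)^{1/2}.
\]
Multiplying by $\|e(x)\|$ and using Young's inequality gives $\|e(x)\|^2\le12D_j(x)+C\rho_j(x)\le C\rho_{j+1}(x)$. Since $U_j$ is orthogonal,
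\[
Q_{j+1}(x,x')-Q_j(x,x')=2U_jP_j(x-x')\cdot(e(x)-e(x'))+\|e(x)-e(x')\|^2 .
\]
As $\|P_j(x-x')\|\le6r_j$, the right side is $O(\rho_{j+1}(x)+\rho_{j+1}(x'))$. In the same way, $Q_{j+1}(x)-Q_j(x)=2U_jP_jx\cdot e(x)+\|e(x)\|^2=O(\rho_{j+1}(x))$.
\end{proof}

The next lemma bounds $D_k$ by $\rho_k+H$, up to a term that telescopes along trajectories.

\begin{lemma}\label{lem:label}
Let $(V,U,H)$ be a label that Algorithm \ref{alg:build} gives to a node $(E,r)$ of depth $k$. There is $c\in E$ with $\|c\|\le Cr$ such that, for every $x$ in the box,
\begin{equation}\label{eq:label}
D_k(x)\le C\big(\rho_k(x)+H\big)+c\cdot(m(x)-x).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\Pi_kx/r$, $v=\Pi_km(x)/r$ and $\varrho=\rho_k(x)/r^2$. Then $\|u\|\le3$, and $\|v\|\le C(1+\varrho)$ by Lemma \ref{lem:proj}. For the initial label, $D_k(x)=r^2\|v-u\|\le C(r^2+\rho_k(x))$, so $c=0$ works.

Any other label comes from a witness with $h\le1/2$. Put $b_i(x)=u\cdot u_i-v\cdot v_i$ and $\varrho_i=\rho_k(x_i)/r^2$. By polarisation, Lemma \ref{lem:proj} and $Q_0(x,x_i)\ge-\tau$,
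\[
b_i(x)=\frac{Q_k(x)+Q_k(x_i)-Q_k(x,x_i)}{2r^2}\le C(\varrho+\varrho_i).
\]
Let $\bar u=\sum_iw_iu_i$ and $\bar v=\sum_iw_iv_i$, so that $\|\bar u\|\le3$ and $\|\bar u-\bar v\|\le h$. We have $|b_i|=2b_i^+-b_i$ and $\sum_iw_ib_i(x)=\bar u\cdot(u-v)+v\cdot(\bar u-\bar v)$. Hence
\begin{equation}\label{eq:beta}
\beta(x):=\varrho+h+\sum_iw_i|b_i(x)|\le C(\varrho+h)+\bar u\cdot(v-u).
\end{equation}
In particular $\sum_iw_i\beta(x_i)\le Ch$.

The vectors $\sum_ib_i(x)y_i$ and $\sum_ib_i(x)z_i$ have norm at most $4\beta(x)$. By the definition of $h$, they differ from $Gu-J^\top v$ and $Ju-Gv$ respectively by at most $h(\|u\|+\|v\|)$. Therefore
\begin{equation}\label{eq:linear}
\|Gu-J^\top v\|+\|Ju-Gv\|\le C\beta(x).
\end{equation}
Take $x=x_i$, multiply both vectors in \eqref{eq:linear} on the right by $y_i^\top$, and sum over $i$. This gives
\[
G^2-J^\top J=O(h),\qquad JG-GJ=O(h).
\]
In an eigenbasis of $G$, the entries of $JG-GJ$ are $(\gamma_j-\gamma_i)J_{ij}$. The spectral gap in Definition \ref{def:witness} thus shows that both off-diagonal blocks of $J$, relative to $V$, are $O(h)$. It also gives $G_V^{-1}=O(1)$.

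It follows that $J_V^\top J_V=G_V^2+O(h)$, so the singular values of $J_VG_V^{-1}$ are $1+O(h)$. Consequently
\[
U=J_VG_V^{-1}+O(h)=G_V^{-1}J_V+O(h).
\]
Projecting $Ju-Gv$ onto $V$ and applying $G_V^{-1}$, we obtain $\|P_kv-UP_ku\|\le C_1\beta(x)$, with $C_1$ depending only on $d$. Multiplying by $r^2$ and using \eqref{eq:beta} proves \eqref{eq:label} with $c=C_1r\bar u$.
\end{proof}

We use the ellipsoid method in the following form \cite[Theorem 2.4]{Bubeck}. Suppose that a convex body in $\R^p$ contains a ball of radius $r_1$ and lies in a known ball of radius $r_2$. A convex function with oscillation $B$ on the body can be minimised to accuracy $\epsilon$ in $O(p^2\log(2+Br_2/(r_1\epsilon)))$ iterations. Each iteration needs a separating hyperplane or a subgradient, and $O(p^2)$ operations.

\begin{proof}[Proof of Theorem \ref{thm:interp}]
\emph{Cost.} Write $\ell=\ell(\tau)$. Every witness has $r^2h\ge\tau$, and each relabelling at least halves $H\le1$. One call of $\textsc{Build}$ therefore makes at most $\ell$ passes. Let $p_q$ be the largest number of passes in a call with $\dim E\le q$, including its recursive calls. Then $p_q\le\ell(1+\ell p_{q-1})$ with $p_0=0$. Hence there are at most $\ell p_d\le d\ell^{2d}$ passes in all, and each evaluates $m$ at no more than $(1+6\sqrt d/\eta)^d$ points.

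Step (2) seeks a witness only if $\tau<1$. It minimises a convex function, bounded by $C/\tau$, over a convex set of dimension $O(n_*)$. Within its affine hull, this set has diameter $O(1)$ and contains a ball of radius $1/(Cn_*)$. The minimum is at least $\tau$, so additive accuracy $\tau$ suffices. The ellipsoid method gives the stated number of operations.

\emph{Reduction to an inductive estimate.} For $0\le k\le d$, let
\[
\rho_k^n=(g^n)^++\sum_i\alpha_i^n\rho_k(x_i),\qquad B_k=1+\E\sum_{n<N}\rho_k^n,\qquad\mathcal G=\E\sum_{n<N}(g^n)^+ .
\]
Here $\rho_k$ is formed along the address at time $n$, with $D_j=0$ beyond the depth of its leaf. These quantities are finite, and $B_k$ increases with $k$. We will prove that
\begin{equation}\label{eq:induction}
B_{k+1}\le CB_k,\qquad0\le k<d.
\end{equation}

To see that this suffices, split $g^n$ into its contributions from the subspaces $V_j$ of the address. Writing $P_jm(x_i)=U_jP_jx_i+e_i$ and $\bar e=\sum_i\alpha_i^ne_i$, the contribution of $V_j$ is
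\[
-2\sum_i\alpha_i^n\,U_jP_j(x_i-X^n)\cdot e_i-\sum_i\alpha_i^n\|e_i-\bar e\|^2\le2\eta\sum_i\alpha_i^nD_j(x_i),
\]
by \eqref{eq:cell}. Thus $\mathcal G\le2\eta B_d$. Next, $\sum_i\alpha_i^n\rho_0(x_i)=\|X^n\|^2-\|\widehat m^n\|^2+g^n+2\tau$, and $\E\|X^{n+1}\|^2\le\E\|\widehat m^n\|^2+3\tau$ by \eqref{eq:noise}. Telescoping gives $B_0\le2+5N\tau+2\mathcal G$. So \eqref{eq:induction} implies $\mathcal G\le C\eta(1+N\tau+\mathcal G)$, and the theorem follows once $C\eta\le1/2$.

Two facts will be used repeatedly. First, if the address at time $n$ has a node of depth $k$, then
\[
\|\Pi_kX^n\|^2-\|\Pi_k\widehat m^n\|^2=\sum_i\alpha_i^nQ_k(x_i)-\frac12\sum_{i,j}\alpha_i^n\alpha_j^nQ_k(x_i,x_j).
\]
Since $g^n=\frac12\sum_{i,j}\alpha_i^n\alpha_j^nQ_0(x_i,x_j)\ge-\tau$, Lemma \ref{lem:proj} gives
\begin{equation}\label{eq:radial}
\big|\|\Pi_kX^n\|^2-\|\Pi_k\widehat m^n\|^2\big|\le C\rho_k^n .
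\end{equation}
Second, if the gradient and Hessian of $\varphi$ are $O(1)$ on $\B_1$, then by \eqref{eq:noise}
\begin{equation}\label{eq:taylor}
\big|\E[\varphi(X^{n+1})\mid\F_n]-\varphi(\widehat m^n)\big|\le C\tau\le C\rho_k^n .
\end{equation}

\emph{Counting visits.} Fix a node $(E,r)$ of depth $k$. Let $I_n$ be the indicator that it belongs to the address at time $n$, which is $\F_n$-measurable. A \emph{visit} begins when the node is selected at a time before $N$. It ends when the node is dropped, or at time $N$. Let $\mathcal V$ be the number of visits, and let $\mathcal V'$ be the number that end because this node is the first to fail.

Choose a smooth $\psi:[0,\infty)\to[0,1]$ that vanishes on $[1/4,1]$ and equals $1$ outside $(1/16,4)$. If $r=r_*$, let $\psi$ instead vanish on $[0,1]$ and equal $1$ on $[4,\infty)$. The function $\varphi(x)=r^2\psi(\|\Pi_kx\|^2/r^2)$ has gradient and Hessian $O(1)$. It is nonnegative, vanishes when a visit begins, and equals $r^2$ when the node fails. By \eqref{eq:radial} and \eqref{eq:taylor},
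\[
r^2\,\E\mathcal V'\le\E\sum_{n<N}I_n\big(\varphi(X^{n+1})-\varphi(X^n)\big)\le C\,\E\sum_{n<N}I_n\rho_k^n .
\]
An address contains at most one node of each depth, so the sum of $r^2\E\mathcal V'$ over the nodes of depth $k$ is at most $CB_k$.

At most one visit at depth $k$ ends at time $N$. Every other one is ended by a first failure at some depth $j\le k$. Such a failure ends at most one visit at depth $k$, and the radii involved satisfy $r_k\le2r_j$. If we associate with each node the quantity
\[
\mathcal E=r^2\,\E\mathcal V+\E\sum_{n<N}I_n\rho_k^n,
\]
it follows that
\begin{equation}\label{eq:sumE}
\sum_{\text{nodes of depth }k}\mathcal E\le CB_k .
\end{equation}

\emph{Approximate stationarity.} For the same node, let $\varphi(x)$ be either $r(e\cdot x)$ or $(e\cdot x)(e'\cdot x)$, where $e,e'\in E$ are unit vectors. Then $|\varphi(x)|\le r^2+\|\Pi_kx\|^2$. This is at most $2r^2$ when a visit begins. If a visit ends at time $n+1$, then $I_n=1$, and \eqref{eq:radial} gives
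\[
\|\Pi_kX^{n+1}\|^2\le C(r^2+\rho_k^n)+2\|X^{n+1}-\widehat m^n\|^2 .
\]
The sum $\sum_{n<N}I_n(\varphi(X^{n+1})-\varphi(X^n))$ telescopes over each visit, so its expectation is $O(\mathcal E)$. With \eqref{eq:taylor} we obtain
\begin{equation}\label{eq:stationary}
\Big|\E\sum_{n<N}I_n\big(\varphi(\widehat m^n)-\varphi(X^n)\big)\Big|\le C\mathcal E .
\end{equation}

\emph{Time spent at a node.} Let $\mathcal T=\E\sum_{n<N}I_n$, and let $(V,U,H)$ be the final label of the node. We claim that
\begin{equation}\label{eq:time}
H\mathcal T\le C\mathcal E .
\end{equation}
This is clear if $\mathcal T=0$. It is also clear if $r=r_*$, since then $H=r_*^2\le\tau\le\rho_k^n$. In the remaining case we build a witness from the process.

Write $\langle F\rangle=\mathcal T^{-1}\E\sum_{n<N}I_nF^n$. Put $u^n=\Pi_kX^n/r$ and $v^n=\Pi_k\widehat m^n/r$, and let $\tilde v^n$ equal $v^n$ if $\|v^n\|\le4$ and $0$ otherwise. When $I_n=1$ we have $1/4<\|u^n\|\le2$, $u^n=\sum_i\alpha_i^nu_i$ and $v^n=\sum_i\alpha_i^nv_i$. With $\alpha_i^n=0$ for points not used at time $n$, define
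\[
w_i=\langle\alpha_i\rangle,\quad y_i=\langle\alpha_iu\rangle,\quad z_i=\langle\alpha_i\tilde v\rangle,\quad G=\langle uu^\top\rangle,\quad J=\langle\tilde vu^\top\rangle .
\]
This is a witness. The four matrix sums in its defect are $\langle uu^\top\rangle$, $\langle vu^\top\rangle$, $\langle u\tilde v^\top\rangle$ and $\langle v\tilde v^\top\rangle$, so
\[
h\le r^{-2}\langle\rho_k\rangle+\|\langle u-v\rangle\|+\|\langle uu^\top-vv^\top\rangle\|+2\big\langle\|v\|^2\,\mathbb I(\|v\|>4)\big\rangle .
\]
Each term is $O(\mathcal E/(r^2\mathcal T))$. For the first this is the definition of $\mathcal E$, and for the next two it is \eqref{eq:stationary}. For the last it follows from \eqref{eq:radial}, because $\|v\|^2\le2(\|v\|^2-\|u\|^2)$ when $\|v\|>4$.

All points used by this witness lie in the boxes of leaves of the final subtree of the node. They were therefore evaluated before the node's last execution of step (2). As the node then returned, $H\le4r^2h$. This proves \eqref{eq:time}.

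\emph{Conclusion.} Average \eqref{eq:label} over the vertices, and use \eqref{eq:stationary} and \eqref{eq:time}:
\[
\E\sum_{n<N}I_n\sum_i\alpha_i^nD_k(x_i)\le C\mathcal E+CH\mathcal T+\E\sum_{n<N}I_n\,c\cdot(\widehat m^n-X^n)\le C\mathcal E .
\]
Summed over the nodes of depth $k$, the left side is $B_{k+1}-B_k$. Now \eqref{eq:sumE} gives \eqref{eq:induction}.
\end{proof}

\section{Proof of Proposition \ref{prop:square}}\label{app:square}

For a random map $\Phi$, write $\Phi_{\mathrm c}(x)=\Phi(x)-\E\Phi(x)$. If $\Phi$ is $L$-regular on $\R^d$, then $\Phi^{\circ2}$ is $L^2$-regular. The first two conditions follow by conditioning. For the third, the mean of $\Phi$ is $\sqrt L$-Lipschitz, so the law of total variance gives $\Var\Phi^{\circ2}(x)\le(L-1)+L(L-1)=L^2-1$.

\begin{lemma}\label{lem:prune}
Let $\Psi$ be $L$-regular on $\{x_1,\dots,x_n\}$, with $L-1\le\tau$. There is an $L$-regular map $\Phi$ on this set, defined on a probability space with at most $C_d(n^2+n\eta^{-d}\ell(\tau))$ points, such that
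\[
\E\Phi(x_i)=\E\Psi(x_i),\qquad\W_2^2\big(\law\Phi_{\mathrm c}(x_i),\law\Psi_{\mathrm c}(x_i)\big)\le2\eta^2\tau .
\]
It can be computed in time polynomial in this bound and in the size of the probability space of $\Psi$.
\end{lemma}

\begin{proof}
Cut $\B_1$ into the ball of radius $\min\{1,\sqrt\tau\}$ and dyadic annuli, and subdivide each piece by cubes. This gives at most $C_d\eta^{-d}\ell(\tau)$ cells such that $\|y-y'\|\le\eta\max\{\sqrt\tau,\|y\|\}$ for $y,y'$ in the same cell.

Consider the expectations of $\Psi(x_i)$, of $\Psi(x_i)\cdot\Psi(x_j)$, and of the indicators that $\Psi_{\mathrm c}(x_i)$ lies in each cell. Say these are $p$ real numbers in all. By Carath\'eodory's theorem, some probability measure carried by at most $p+1$ sample points reproduces them. It is found by eliminating one sample point at a time, at the price of one linear system each.

Let $\Phi$ be $\Psi$ under the new measure. Regularity is preserved, since it involves only the range and the first two moments. Coupling the centred variables so that they lie in the same cell gives a mean square distance of at most $\eta^2(\tau+\Var\Psi(x_i))\le2\eta^2\tau$.
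\end{proof}

\begin{lemma}\label{lem:extend}
Let $\Phi$ be $L$-regular on a set of $n$ points, on a probability space with $M$ points. Then $\Phi$ has an $L$-regular extension to $\R^d$. For $s\in(0,1]$, an $e^sL$-regular extension to one further point can be computed in time polynomial in $d$, $n$, $M$ and $\log(2/s)$.
\end{lemma}

\begin{proof}
Embed $\R^d$ in $\R^{d+1}$, and assign the value $0$ to the extra point $(0,\sqrt{1-1/L})$. The first two regularity conditions say exactly that the enlarged map is $\sqrt L$-Lipschitz into $L^2$. Kirszbraun's theorem \cite{Kirsz} states that a Lipschitz map from a subset of one Euclidean space into another extends to the whole space with the same constant.

Compose such an extension with the metric projection of $L^2$ onto $\{\Var Y\le L-1\}$, which rescales $Y-\E Y$. Then project pointwise onto $\B_{1/3}$. Both maps are nonexpansive and fix $0$ and the given values, and the second does not increase the variance. The result is $L$-regular.

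Now let $x$ be a new point. Denote the data, including the extra point, by $(x_i,Y_i)$, with $x_1$ nearest to $x$. On the ball $\|Y-Y_1\|_2\le\sqrt L\|x-x_1\|$, the convex function
\[
Y\mapsto\max_i\frac{\|Y-Y_i\|_2}{\sqrt L\,\|x-x_i\|}
\]
has oscillation at most $2$ and minimum at most $1$. The ellipsoid method finds a point where it is at most $e^{s/2}$. Applying the two projections to this point gives an $e^sL$-regular extension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
\emph{Regularity and cost.} At every stage $\tau\ge t$, so each table has at most $n_*=C_d\ell(t)^{2d}\eta^{-d}$ points. For $k\ge1$, the probability space of $\Phi_k$ therefore has at most $M=C_dn_*^2$ points. One evaluation of $\Phi_k^{\circ2}$ takes at most $1+M$ evaluations of $\Phi_k$, so $\Phi_k$ is extended at most $n_*(1+M)$ times. We use Lemma \ref{lem:extend} with $s=\min\{t,1\}/(n_*(1+M))$.

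Suppose inductively that $\Phi_k$ is $L_k$-regular on the set of points at which it is ever evaluated. For the analysis, extend it to an $L_k$-regular map on $\R^d$. Then $\Psi=\Phi_k^{\circ2}$ is $L_k^2$-regular, and $m=\E\Psi$ satisfies \eqref{eq:H}. The table defining $\Phi_{k+1}$ is $L_k^2$-regular, and after all extensions the constant is at most $e^tL_k^2=L_{k+1}$. This closes the induction. The total cost is at most $K(M_0n_*)^C$.

\emph{Error of one stage.} Fix $k$, and put $L=L_{k+1}$ and $N=2^{K-k-1}$. Then $L^N\le\Lambda$ and $N\tau\le36\Lambda$. We compare the iterates of both $\Psi$ and $\Phi_{k+1}$ with one auxiliary process. Let $X^0=x$, and let $X^{n+1}-\widehat m^n$ have conditional law $\sum_i\alpha_i^n\law\Psi_{\mathrm c}(x_i)$ given the past. This process stays in $\B_1$ and satisfies \eqref{eq:noise}.

Let $\Theta$ be either $\Psi$ or $\Phi_{k+1}$, and let $z\in\R^d$. A squared $\W_2$-distance is the squared distance between the means plus the squared $\W_2$-distance between the centred laws. It is also convex under mixtures. By Lemma \ref{lem:prune} and $\Var\Theta\le\tau$, the squared distance between the conditional law of $X^{n+1}$ and $\law\Theta(z)$ is thus at most
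\[
\|\widehat m^n-\E\Theta(z)\|^2+\sum_i\alpha_i^n\|\Theta_{\mathrm c}(x_i)-\Theta_{\mathrm c}(z)\|_2^2+8\eta\tau .
\]
Since $\E\Theta(x_i)=m(x_i)$, this equals
\[
\sum_i\alpha_i^n\|\Theta(x_i)-\Theta(z)\|_2^2-\sum_i\alpha_i^n\|m(x_i)-\widehat m^n\|^2+8\eta\tau .
\]
By regularity and \eqref{eq:cell}, it is at most
\[
L\|X^n-z\|^2+g^n+(L-1)d\eta^2+8\eta\tau\le L\|X^n-z\|^2+g^n+C_d\eta\tau .
\]

Couple $X$ with the chain $Z^n=\Theta^{\circ n}(x)$, using an optimal coupling at every step. All the laws involved have finite support. Iterating the last bound and applying Theorem \ref{thm:interp},
\[
\E\|X^N-Z^N\|^2\le L^NC_d\,\eta\,(1+N\tau)\le C_d\Lambda^2\eta .
\]
The law of $X^N$ does not depend on the choice of $\Theta$. Hence
\[
\W_2\big(\law\Phi_k^{\circ2N}(x),\law\Phi_{k+1}^{\circ N}(x)\big)\le C_d\Lambda\sqrt\eta .
\]
Summing over $k$ bounds the total error by $C_dK\Lambda\sqrt\eta$. It remains to take $\eta=(\varepsilon/(C_dK\Lambda))^2$, with $C_d$ large enough that $\eta\le\eta_d$.
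\end{proof}

\section{Proofs of Theorems \ref{thm:weak} and \ref{thm:strong}}\label{app:sde}

\subsection{Localisation}
By Assumption \ref{ass}, both $x\cdot\mu(x)$ and $\|\sigma(x)\|^2$ are at most $2\lambda(a^2+\|x\|^2)$. It\^o's formula and the Burkholder--Davis--Gundy and Gronwall inequalities then give $\E S^4\le a^4e^{C\lambda T}$, where $S=\sup_{t\le T}\|Y_t\|$.

The field $A(x)=\lambda x+\mu(0)-\mu(x)$ is monotone and vanishes at $0$. Put $\chi(x)=\min\{1,(2-2\|x\|/R)^+\}$, $b(x)=\chi(x)(\lambda x+\mu(0))$ and $s=\chi\sigma$. Let
\[
\dd Z_t=(b-A)(Z_t)\,\dd t+s(Z_t)\,\dd W_t,\qquad Z_0=x_0 .
\]
Outside $\B_R$ both $b$ and $s$ vanish and $x\cdot A(x)\ge0$, so $Z$ never leaves $\B_R$. Also $Z=Y$ on $[0,T]$ when $S<R/2$. Therefore
\[
\E\sup_{t\le T}\|Y_t-Z_t\|^2\le\E\big[(S+R)^2\,\mathbb I(S\ge R/2)\big]\le36R^{-2}\E S^4\le\varepsilon^2/9
\]
if $C_0$ in \eqref{eq:R} is large enough. This fixes $C_0$.

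From now on we divide all lengths by $3R$ and keep the same letters. It suffices to approximate $Z$, which now lives in $\B_{1/3}$, to accuracy $\varepsilon'=\varepsilon/(6R)$. Since $a\le R$, we have $\|b\|\le\lambda$ and $\|s\|\le\sqrt\lambda$, and these functions have Lipschitz constants at most $5\lambda$ and $5\sqrt\lambda$. On $\B_{1/3}$, both $A$ and $b-A$ are bounded by $\Gamma=\kappa+6\lambda$ and are $\Gamma$-Lipschitz.

Let $\delta=\varepsilon'e^{-C_1\lambda T}$, where $C_1$ is a large absolute constant. Let $\dt=2^{-K}T$, where $K$ is the least integer for which $\dt\le\delta^2/\Gamma^4$. Then $1\le K\le C\log(\kappa R)$ and $\log(1/\dt)\le C\log(\kappa R)$. Write $\bar x$ for the projection of $x$ onto $\B_{1/3}$, and put $m(x)=\bar x-\dt A(\bar x)$. Then $\|m\|\le1/2$, and by monotonicity
\begin{equation}\label{eq:meuler}
\|m(x)-m(x')\|^2\le\|x-x'\|^2+\delta^2\dt,\qquad m(0)=0 .
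\end{equation}

\begin{lemma}\label{lem:step}
Let $Z$ start at $z\in\B_{1/3}$. Let $x,y\in\R^d$ and $\gamma\ge0$ satisfy $\|y-m(z)\|^2\le\|x-z\|^2+\gamma$. If $\xi$ is centred and $\|\xi-W_{\dt}/\sqrt{\dt}\|_2\le\delta$, then
\[
\big\|y+\dt\,b(x)+\sqrt{\dt}\,s(x)\xi-Z_{\dt}\big\|_2^2\le(1+C\lambda\dt)\big(\|x-z\|^2+\gamma\big)+C\lambda\delta^2\dt .
\]
\end{lemma}

\begin{proof}
For $t\le1$ we have $\|Z_t-z\|_2\le2\Gamma\sqrt t$. The local error $e=Z_{\dt}-m(z)-\dt\,b(z)-s(z)W_{\dt}$ therefore satisfies
\[
\|\E e\|\le2\Gamma^2\dt^{3/2}\le2\delta\dt,\qquad\|e\|_2\le4\Gamma^2\dt\le4\delta\sqrt{\dt}.
\]
The mean of the vector in the statement has norm at most $\|y-m(z)\|+\dt(5\lambda\|x-z\|+2\delta)$. Its centred part has $L^2$ norm at most $5\sqrt{\lambda\dt}\,(\|x-z\|+\delta)$. Add the squares, using $(p+q)^2\le(1+\lambda\dt)p^2+(1+(\lambda\dt)^{-1})q^2$ for the mean.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
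A normalised sum of $j$ independent random signs is within $\W_2$-distance $Cj^{-1/2}$ of $N(0,1)$ \cite{Rio}. Let $\xi$ have $d$ independent coordinates of this kind, with $j=\lceil Cd/\delta^2\rceil$. Then $\xi$ is centred, has identity covariance, takes $M_0=(j+1)^d$ values, and is within $\delta$ of $N(0,I_d)$.

Let $\Phi_0(x)$ be the projection of $m(x)+\dt\,b(\bar x)+\sqrt{\dt}\,s(\bar x)\xi$ onto $\B_{1/3}$. Monotonicity of $A$ and $\Gamma^2\dt\le1$ give
\[
\|\Phi_0(x)-\Phi_0(x')\|_2^2\le(1+36\lambda\dt)\|x-x'\|^2,\qquad\|\Phi_0(x)\|_2^2\le\|x\|^2+3\lambda\dt,
\]
and $\Var\Phi_0(x)\le\lambda\dt$. So $\Phi_0$ is $e^t$-regular with $t=36\lambda\dt$.

At every step, couple $\xi$ optimally with the normalised Brownian increment. Apply Lemma \ref{lem:step} conditionally, with $y=m(x)$ and $\gamma=\delta^2\dt$. The projection can only decrease the distance to $Z$, so
\[
\W_2\big(\law\Phi_0^{\circ2^K}(x_0),\law Z_T\big)\le e^{C\lambda T}\delta\le\varepsilon'/2
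\]
for $C_1$ large. Now apply Proposition \ref{prop:square} with accuracy $\varepsilon'/2$. Here $\Lambda=e^{72\lambda T}\le R^C$, $1/\varepsilon'\le6R^2$ and $M_0\le C_dR^{Cd}$, while $K$ and $\ell(t)$ are at most $C\log(\kappa R)$. This gives the stated cost.\qed

\subsection{Proof of Theorem \ref{thm:strong}}
By \eqref{eq:meuler}, the map $m$ satisfies \eqref{eq:H} with $\tau=3\lambda\dt$. Run Algorithm \ref{alg:build} on $m$ with $\eta=\delta^2/C_d$, for a large $C_d$. This needs at most $C_dR^{Cd}(\log\kappa)^{2d}$ values of $\mu$, including $\mu(0)$, and involves neither $\sigma$ nor $x_0$. The scheme is $\widehat Y^n=3RX^n$, where $X^0=Z_0$ and
\begin{equation}\label{eq:strongscheme}
X^{n+1}=\operatorname{proj}_{\B_1}(\widehat m^n+\zeta^n),\qquad\zeta^n=\dt\,b(X^n)+s(X^n)\big(W_{(n+1)\dt}-W_{n\dt}\big).
\end{equation}
Since $\|\widehat m^n\|\le1/2$, the projection moves its argument by at most $(\|\zeta^n\|-1/2)^+\le\|\zeta^n\|^2$. Also $\|X^{n+1}-\widehat m^n\|\le\|\zeta^n\|$ and $\E[\|\zeta^n\|^2\mid\F_n]\le2\lambda\dt$. Hence \eqref{eq:noise} holds.

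By \eqref{eq:gapid} and \eqref{eq:meuler}, Lemma \ref{lem:step} applies conditionally with $x=X^n$, $y=\widehat m^n$ and $\gamma=(g^n)^++\delta^2\dt$. Iterating it and using Theorem \ref{thm:interp}, we find for $n\le2^K$ that
\[
\E\|X^n-Z_{n\dt}\|^2\le e^{C\lambda T}\Big(\delta^2+\E\sum_{j<n}(g^j)^+\Big)\le e^{C\lambda T}\delta^2\le\varepsilon'^2 .\qed
\]

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We hide a steep wall in a region that an algorithm is unlikely to probe, and let a fast rotation bring the process into contact with it. Put $\gamma=\delta/10$ and $n=\lfloor d/2\rfloor$. We assume that $d^{1/\gamma}\le\kappa\le e^{\gamma^2d/5}$ and that $d$ is large in terms of $\gamma$. Set
\begin{gather*}
N=\lfloor\kappa/(10^5d^4)\rfloor,\qquad\theta=\sqrt{2(1-2\gamma)\log N}-10,\qquad r=\sqrt d+10,\\
t_0=10^{-4}/d,\qquad\omega=N/t_0,\qquad M=10^4d^2N .
\end{gather*}
Then $N\ge\kappa^{1-5\gamma}$ and $\theta\ge2$.

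\emph{The drifts.} Let $S$ be the skew-symmetric matrix that generates rotation with frequency $\omega_k\in[0,2\pi]$ in the $k$th of $n$ orthogonal coordinate planes. We choose the frequencies so that
\begin{equation}\label{eq:freq}
\frac1n\sum_{k=1}^n\cos(j\omega_k)\le\gamma,\qquad1\le j<N .
\end{equation}
This is possible because, by Hoeffding's inequality, independent uniform frequencies fail with probability at most $Ne^{-n\gamma^2/2}<1$.

Let $v$ be a unit vector whose component in each of the $n$ planes has length $n^{-1/2}$. Define
\[
f_0(x)=d\,(\|x\|-r)^+,\qquad f_v(x)=\max\{f_0(x),|v\cdot x|-\theta\}.
\]
These functions are nonnegative, even, convex and $d$-Lipschitz. Let $\phi$ be a smooth probability density that is a mixture of uniform densities on balls $\B_s$, $1/2\le s\le1$. For $w\in\{0,v\}$ put
\[
U_w=M\,f_w*\phi,\qquad\mu_w(x)=-x-\omega Sx-\nabla U_w(x).
\]
The average of a function $f$ over $x+\B_s$ has gradient $(d/s)\E[f(x+s\vartheta)\vartheta]$, with $\vartheta$ uniform on the unit sphere. Hence $\mu_w$ has Lipschitz constant at most $1+2\pi\omega+2Md^2\le\kappa$, and it belongs to the class in the theorem. Let $\pi_w$ be its equilibrium distribution. We distinguish $\pi_0$ from $\pi_v$ by the $1$-Lipschitz function
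\[
F(x)=\max_{0\le j<N}v\cdot e^{-jS}x .
\]

\emph{Without the wall.} Let $\xi\sim N(0,I_d)$. By \eqref{eq:freq}, the $N$ standard Gaussian variables $v\cdot e^{-jS}\xi$ have correlations at most $\gamma$. By the Sudakov--Fernique inequality \cite[Section 7.2]{Versh}, their expected maximum is at least $\sqrt{1-\gamma}$ times that of $N$ independent ones. For large $N$ this gives $\E F(\xi)\ge\theta+10$. Gaussian concentration then yields $\PP(F(\xi)<\theta+7)\le e^{-9/2}$, and also $\PP(\|\xi\|>\sqrt d+9)\le e^{-40}$.

Since $U_0$ is radial, $\pi_0$ has density proportional to $\exp(-\|x\|^2/2-U_0(x))$. The function $U_0$ is nonnegative and vanishes on $\B_{\sqrt d+9}$, so $\pi_0$ dominates the standard Gaussian measure on that ball. Thus
\begin{equation}\label{eq:null}
\pi_0(F\ge\theta+7)\ge0.97 .
\end{equation}

\emph{With the wall.} Let $Y$ be the stationary diffusion with drift $\mu_v$. It\^o's formula gives $\E\|Y_0\|^2+\E[Y_0\cdot\nabla U_v(Y_0)]=d$. As $U_v$ is convex and vanishes on $\B_1$, we have $y\cdot\nabla U_v(y)\ge U_v(y)+\|\nabla U_v(y)\|$. So $\E\|Y_0\|^2$, $\E U_v(Y_0)$ and $\E\|\nabla U_v(Y_0)\|$ are all at most $d$. Jensen's inequality gives $U_v\ge Mf_v$, and hence
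\begin{equation}\label{eq:rare}
\PP(v\cdot Y_t>\theta+1)\le d/M\qquad\text{for all }t .
\end{equation}

The process $e^{\omega tS}Y_t$ has a drift of norm at most $\|Y_t\|+\|\nabla U_v(Y_t)\|$. By Doob's inequality,
\[
\E\sup_{t\le t_0}\|Y_t-e^{-\omega tS}Y_0\|\le2dt_0+2\sqrt{2dt_0}<0.03 .
\]
With probability at least $0.96$, this supremum is at most $1$ and $\|Y_0\|\le10\sqrt d$. Suppose that both hold and that $v\cdot e^{-jS}Y_0>\theta+3$ for some $j<N$. Then $v\cdot Y_t>\theta+1$ whenever $0\le\omega t-j\le1/(20\pi\sqrt d)$. These times form a fraction $1/(20\pi\sqrt d\,N)$ of $[0,t_0]$. By \eqref{eq:rare} and Markov's inequality, this event has probability at most $20\pi d^{3/2}N/M\le0.01$. Therefore
\begin{equation}\label{eq:alt}
\pi_v(F>\theta+3)\le0.05 .
\end{equation}

\emph{Counting evaluations.} Two laws at $\W_1$-distance at most $1/10$ can be coupled so that the points are less than $2$ apart with probability at least $0.95$. By \eqref{eq:null} and \eqref{eq:alt}, the output of the algorithm satisfies $F>\theta+5$ with probability at least $0.92$ under $\mu_0$, and at most $0.1$ under $\mu_v$. Run the algorithm on both drifts with the same random seed. We see that for every $v$, with probability at least $0.8$, the run on $\mu_0$ queries a point $x$ with $\mu_v(x)\ne\mu_0(x)$.

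Such a point lies within distance $1$ of some $y$ with $|v\cdot y|-\theta>d(\|y\|-r)^+$. This forces $\|y\|\le rd/(d-1)\le r+1$. Hence $\|x\|\le r+2$ and $|v\cdot x|>\theta-1$.

Now give the $n$ planar components of $v$ independent uniform phases. For a uniform angle $\alpha$ we have $\E e^{s\cos\alpha}\le e^{s^2/4}$, and so $\E e^{s\,v\cdot x}\le e^{s^2\|x\|^2/(4n)}$. For each fixed $x$ it follows that
\[
\PP\big(\mu_v(x)\ne\mu_0(x)\big)\le2\exp\Big(-\frac{n(\theta-1)^2}{(r+2)^2}\Big)\le2N^{-(1-4\gamma)},
\]
since $n/(r+2)^2\ge(1-\gamma)/2$ and $(\theta-1)^2\ge2(1-3\gamma)\log N$ for large $d$. The run on $\mu_0$ is independent of $v$. Its expected number of queries is therefore at least
\[
0.4\,N^{1-4\gamma}\ge0.4\,\kappa^{1-9\gamma}\ge\kappa^{1-\delta}.
\]

Finally, for every drift in the class, synchronous coupling gives $\W_2(\law(Y_T),\pi)\le e^{-T}\sqrt d$ when $Y_0=0$. For $T=\log d$ and $d\ge400$ this is at most $1/20$, which proves the last assertion.\qed

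\end{document}
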